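\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ao}{\alpha_{\mathrm o}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{Nowhere-zero $3$-flows of graphs with\\ independence number at most six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to Tutte's $3$-flow conjecture, $4$-edge-connectivity guarantees a nowhere-zero $3$-flow. Li, Luo and Wang proved this for graphs with independence number at most $3$, and for graphs with independence number $4$ and at least $21$ vertices. We prove the conjecture for all graphs with independence number at most $6$, with no condition on the order. More generally, an odd-$5$-edge-connected graph has a nowhere-zero $3$-flow whenever it has no seven pairwise nonadjacent vertices of odd degree. The proof combines a weighted reduction of triangles with a method for balancing maximum cuts, and it does not use a computer.
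\end{abstract}

\section{Introduction}
All graphs are finite. Parallel edges are allowed, and any loop that arises in a construction is discarded. We write $\alpha(G)$ for the independence number of $G$ and $\kappa'(G)$ for its edge-connectivity. For $X\subseteq V(G)$, let $\bar X=V(G)-X$, let $\partial_G(X)$ be the set of edges between $X$ and $\bar X$, and put $d_G(X)=|\partial_G(X)|$. If $d_G(X)=k$, then $X$ is a \emph{$k$-set} and $\partial_G(X)$ is a \emph{$k$-cut}. A cut is \emph{trivial} if one of its sides is a single vertex. A \emph{$k$-vertex} is a vertex of degree $k$. A vertex or a vertex set is \emph{odd} or \emph{even} according to the parity of $d_G$. The graph $G/X$ is obtained by identifying all vertices of $X$, whether or not $G[X]$ is connected.

A \emph{nowhere-zero $3$-flow} is an orientation with edge values in $\{\pm1,\pm2\}$ such that inflow equals outflow at each vertex. Such a flow exists exactly when the graph has a \emph{mod $3$-orientation}, that is, an orientation with $d^+(v)\equiv d^-(v)\pmod 3$ for all $v$. We work with these orientations throughout. A graph is \emph{odd-$k$-edge-connected} if each of its cuts of odd size has at least $k$ edges. The following conjecture is due to Tutte (see \cite{BM}).

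\begin{conjecture}\label{conj}
Every $4$-edge-connected graph has a nowhere-zero $3$-flow.
\end{conjecture}

Thomassen \cite{Th} showed that edge-connectivity $8$ is enough. The best known connectivity bound comes from a refinement of his method.

\begin{theorem}[Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ}]\label{LTWZ}
Odd-$7$-edge-connected graphs have nowhere-zero $3$-flows.
\end{theorem}

Following Jaeger, Linial, Payan and Tarsi \cite{JLPT}, call $G$ \emph{$\Z_3$-connected} if every function $V(G)\to\Z_3$ with sum zero equals $d^+-d^-$ modulo $3$ for some orientation. A graph is \emph{reduced} if it has no $\Z_3$-connected subgraph with two or more vertices. Questions about $3$-flows can be restricted to reduced graphs \cite{Lai}. Jafari \cite{Ja} recently proved that a reduced graph of order $n\ge5$ has at most $3n-7$ edges. This bound excludes minimum degree $5$ only for $n\le 13$.

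For graphs with independence number at most $2$, nowhere-zero $3$-flows were characterized by Luo, Miao and Xu \cite{LMX}, and $\Z_3$-connectivity was treated by Yang, Li and Li \cite{YLL}. Han, Lai and Li \cite{HLL} showed that each bound on the independence number leaves only finitely many obstructions up to contraction. To our knowledge, the strongest result on Conjecture~\ref{conj} in this direction is the following.

\begin{theorem}[Li, Luo and Wang \cite{LLW}]\label{LLW}
An odd-$5$-edge-connected graph $G$ has a nowhere-zero $3$-flow if $\alpha(G)\le3$, or if $\alpha(G)\le4$ and $|V(G)|\ge21$.
\end{theorem}

Our aim is to remove the order condition from Theorem~\ref{LLW} and to raise the bound on the independence number from $4$ to $6$.

\begin{theorem}\label{main4}
Every $4$-edge-connected graph $G$ with $\alpha(G)\le6$ has a nowhere-zero $3$-flow.
\end{theorem}

Together with Theorem~\ref{LTWZ}, this gives a condition of Chv\'atal--Erd\H os type.

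\begin{corollary}
If $\kappa'(G)\ge\max\{4,\alpha(G)-1\}$, then $G$ has a nowhere-zero $3$-flow.
\end{corollary}

We prove a stronger form of Theorem~\ref{main4}, in which neither the even cuts nor the even vertices are restricted. Let $\ao(G)$ be the largest size of an independent set of odd vertices of $G$.

\begin{theorem}\label{main}
Every odd-$5$-edge-connected graph $G$ with $\ao(G)\le6$ has a nowhere-zero $3$-flow.
\end{theorem}

\noindent{\bf Remark.} From \cite{LLW} we take the contraction of a $K_4$ to an edge and the bounds for small reduced graphs. Two ideas developed below also appear there: lifting two edges of a triangle at a vertex of large degree, and obtaining an orientation from a maximum cut, which is done there for order $12$. Our induction allows a few $3$-cuts, in the spirit of Kochol's form of Conjecture~\ref{conj} for bridgeless graphs with at most three $3$-cuts \cite{Ko}. The main new point is that a triangle lets us remove six odd vertices at the price of one new $3$-vertex. Conjecture~\ref{conj} itself remains open, and our argument does not reach independence number $7$.

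\medskip
Section 2 collects the tools and settles the small triangle-free graphs. Section 3 proves Theorem~\ref{main}.

\section{Preliminaries}
\subsection{Tools}
To \emph{lift} two edges $xu,xv$ at $x$ is to replace them by a new edge $uv$. If $u=v$, the two edges are simply deleted. The following facts are standard; see \cite{JLPT,Lai} for (i) and (ii).

\begin{lemma}\label{basic}
Let $G$ be a graph and $X\subseteq V(G)$.

(i) The $2$-cycle is $\Z_3$-connected, so reduced graphs are simple. A $\Z_3$-connected graph other than $K_1$ has minimum degree at least $2$. If $G[X]$ and $G/X$ are $\Z_3$-connected, then so is $G$.

(ii) If $G[X]$ is $\Z_3$-connected and $G/X$ has a mod $3$-orientation, then so does $G$.

(iii) If $d_G(X)\le3$ and both $G/X$ and $G/\bar X$ have mod $3$-orientations, then so does $G$.

(iv) If lifting $e,f$ at $x$ gives a graph with a mod $3$-orientation, then $G$ has one in which exactly one of $e,f$ enters $x$.
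\end{lemma}

\begin{lemma}[\cite{LLW}]\label{small}
Let $H$ be a reduced graph.

(i) If $H$ has $2,3,4,5,6,7$ vertices, then it has at most $1,3,6,8,11,13$ edges, respectively.

(ii) If $\alpha(H)\le2$, then $|V(H)|\le8$. If $\alpha(H)\le3$, then $|V(H)|\le14$.
\end{lemma}

\begin{lemma}[\cite{LLW}]\label{K4}
Let $a,b,c,d$ span a $K_4$ that is a proper subgraph of a connected graph $G$. Delete its six edges, identify $a$ with $b$ and $c$ with $d$, and join the two new vertices by an edge. If the resulting graph has a mod $3$-orientation, then so does $G$.
\end{lemma}

\begin{theorem}[Luo, Xu, Yin and Yu \cite{LXYY}]\label{ore}
A simple graph of order $n\ge7$ is $\Z_3$-connected if $d(u)+d(v)\ge n$ for every two nonadjacent vertices $u,v$.
\end{theorem}

\begin{theorem}[Mader \cite{Ma}; see also \cite{Fr}]\label{mader}
Let $z$ be an even vertex of a $2$-edge-connected graph. The edges at $z$ can be paired so that lifting all pairs and deleting $z$ preserves the maximum number of edge-disjoint paths between any two other vertices.
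\end{theorem}

\begin{theorem}[Fajtlowicz \cite{Fa}]\label{faj}
A simple graph of order $n$ with maximum degree $\Delta$ and no $K_q$ has independence number at least $2n/(\Delta+q)$.
\end{theorem}

We use the edge bounds in the following form.

\begin{lemma}\label{dense}
Let $H$ be reduced, let $X\subseteq V(H)$, and put $s=\sum_{v\in X}(d_H(v)-5)$. Then $d_H(X)\ge8+s$ if $2\le|X|\le8$, and $d_H(X)\ge5+s$ if $|X|=9$.
\end{lemma}
\begin{proof}
By Theorem~\ref{ore}, a reduced graph of order $8$ has a vertex of degree at most $3$, so it has at most $13+3=16$ edges. Averaging over vertex-deleted subgraphs, a reduced graph of order $9$ has at most $\lfloor16\cdot9/7\rfloor=20$ edges. Insert these bounds and those of Lemma~\ref{small}(i) into $d_H(X)=5|X|+s-2|E(H[X])|$.
\end{proof}

\subsection{A weighted reduction method to handle triangles}
We regard a vertex set of a contracted graph also as a vertex set of the original graph. Note that $\ao(H/X)\le\ao(H)$: if the new vertex is odd, it can be replaced in an independent set by an odd vertex of $X$.

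\begin{definition}
Let $xuv$ be a triangle in a reduced graph $H$. To {\bf fold $uv$ at $x$} is to delete $xu$ and $xv$ and identify $u$ with $v$. Let $H\langle x;uv\rangle$ be obtained from the folded graph by contracting a maximal $\Z_3$-connected subgraph that contains the new vertex. The set $Z\supseteq\{u,v\}$ of vertices of $H$ that are identified in $H\langle x;uv\rangle$ is its {\bf cluster}.
\end{definition}

\begin{lemma}\label{fold}
Suppose that $u$ and $v$ are odd, and let $H'$ be the folded graph or $H\langle x;uv\rangle$.

(i) We have $\ao(H')\le\ao(H)$. If $H'$ has a mod $3$-orientation, then so does $H$.

(ii) For $X\subseteq V(H')$, we have $d_{H'}(X)=d_H(X)-2$ if $X$ separates $x$ from $u,v$, and $d_{H'}(X)=d_H(X)$ otherwise.

(iii) The graph $H\langle x;uv\rangle$ is reduced, so no vertex outside $Z\cup\{x\}$ has two neighbors in $Z$. If $x\in Z$, then $x$ has two neighbors in $Z-\{u,v\}$. If $|Z|=3$, then $Z$ spans a triangle.
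\end{lemma}
\begin{proof}
A fold is a lift followed by the contraction of a $2$-cycle. The new vertex is even, and the parities of the other vertices and the edges among them do not change. This gives (i), and (ii) is immediate. A $\Z_3$-connected subgraph of $H\langle x;uv\rangle$ with at least two vertices must contain the contracted vertex, as $H$ is reduced. By Lemma~\ref{basic}(i), this contradicts maximality. The last two assertions follow from the degree bound in Lemma~\ref{basic}(i).
\end{proof}

A fold at a $5$-vertex creates a $3$-vertex, so we count $3$-vertices with a penalty. The \emph{weight} $w_H(v)$ is $7$ if $v$ is a $3$-vertex, $1$ if $v$ is any other odd vertex, and $0$ if $v$ is even. Weights of sets are obtained by summing, and $w(H)=w_H(V(H))$. Observe that $w_H(X)\equiv d_H(X)\pmod2$; in particular, $w(H)$ is even.

\begin{definition}
The {\bf cost} of an odd set is $7$ if it is a $3$-set and $1$ otherwise. A graph is {\bf light} if it is bridgeless and every family of pairwise disjoint odd sets has total cost at most $26$.
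\end{definition}

If $H$ is light, then $w(H)\le26$ and every $H/X$ is light. We verify lightness as follows.

\begin{lemma}\label{light}
Let $H$ be bridgeless. Let $q:V(H)\to\Z_{\ge0}$ have sum at most $26$ and be positive on odd vertices. If $q(X)\ge7$ for every $3$-set $X$ with $|\bar X|\ge2$, then $H$ is light. In particular, $H$ is light if $w(H)\le26$ and all its $3$-cuts are trivial.
\end{lemma}
\begin{proof}
A disjoint family containing a set $X$ with $|\bar X|=1$ has at most two members, so it costs at most $14$. In any other family, each member $X$ costs at most $q(X)$. For the last assertion take $q=w_H$.
\end{proof}

\subsection{Small triangle-free graphs}
The next lemma is the base of our induction. The description of orientations by vertex imbalances goes back to Hakimi \cite{Ha}. Hall-type conditions on the tree components of a bisection are also used by Jafari \cite{Ja2} for random regular graphs.

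\begin{lemma}\label{tf}
Let $G$ be a connected simple triangle-free graph of order $n$ with $\alpha(G)\le6$. Suppose that $b\le2$ vertices have degree $3$, all others have degree $5$, and $n+6b\le26$. Then $G$ has a mod $3$-orientation.
\end{lemma}
\begin{proof}
Note that $n$ is even. A \emph{piece} of a partition $(A,B)$ of $V(G)$ is a component of $G[A]$ or $G[B]$. For a piece $K$ containing $b(K)$ vertices of degree $3$ in $G$, put
\[
\varepsilon(K)=|V(K)|-|E(K)|-b(K)\le1 .
\]
Exactly $3|V(K)|+2\varepsilon(K)$ edges leave $K$. Call $K$ \emph{free} if $\varepsilon(K)=1$, that is, if $K$ is a tree without $3$-vertices. Call $K$ \emph{heavy} if $\varepsilon(K)<0$. The remaining pieces are trees with one $3$-vertex and unicyclic graphs with none. Deleting a vertex from a piece that is not heavy creates no heavy component.

Let $p(A)$ and $p(B)$ count the free pieces on the two sides. A partition is \emph{good} if it has no heavy piece. In that case, counting the edges between the sides gives
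\begin{equation}\label{count}
3|A|+2p(A)=3|B|+2p(B).
\end{equation}
A \emph{bisection} is a partition with $|A|=|B|$. A good bisection is \emph{exceptional} if each side has exactly one free piece, these two pieces are nonadjacent, and each is a $K_1$ or a $K_2$.

\step{Fact A.} \emph{If $G$ has a good bisection that is not exceptional, then $G$ has a mod $3$-orientation.}

\smallskip
Let $K$ be a free piece, and let $L$ be the union of the pieces on the other side that are not adjacent to $K$. The five neighbors of a vertex of $K$ are independent, lie outside $L$, and have no neighbor in $L$. Hence $\alpha(L)\le1$, so $L$ is empty, a $K_1$ or a $K_2$. The adjacency graph of the free pieces is therefore a complete bipartite graph minus a matching. Its classes have equal size by \eqref{count}. Since the bisection is not exceptional, this graph has a perfect matching.

For each matched pair of pieces, choose an edge between them and direct it from $B$ to $A$. Direct all other edges between the sides from $A$ to $B$. Orient each piece of $A$ away from the head of its chosen edge, from its $3$-vertex, or from its cycle, making that cycle directed. In $A$, each $5$-vertex now has in-degree $1$ and each $3$-vertex has in-degree $0$. Treat $B$ in the same way with directions reversed. Then $d^+-d^-$ equals $3$ on $A$ and $-3$ on $B$, proving Fact A.

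\medskip
Suppose that $B$ contains no heavy piece. For $r\in A$, let $K_r$ be the component of $G[B\cup\{r\}]$ containing $r$, and put $h(r)=1+\varepsilon(K_r)$. If $r$ has $m(r)$ neighbors in $B$ and is adjacent to $f(r)$ free pieces of $B$, then
\begin{equation}\label{h}
h(r)=f(r)-m(r)+2-b(\{r\}).
\end{equation}
Call $r$ \emph{movable} if $h(r)\ge1$. Moving such a vertex to $B$ keeps a good partition good.

\step{Fact B.} \emph{If $(A,B)$ is good and $|A|>|B|$, then $\sum_{r\in A}h(r)\ge3p(A)+2b+1$. In particular, $A$ contains a movable vertex.}

\smallskip
Each free piece $K$ of $B$ has at least five neighbors in $A$. This is clear if $K=K_1$. Otherwise a leaf of $K$ has four neighbors in $A$. If $K$ has no others, then the vertex of $K$ adjacent to that leaf has all its neighbors in $K$, as $G$ is triangle-free. Thus $|V(K)|\ge6$, and $K$ sends at least $20$ edges to four vertices. Since $G$ is connected, this gives $|A|=4<|B|$, a contradiction.

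Write $|A|=n/2+k$ with $k\ge1$. By \eqref{count}, $p(B)=p(A)+3k$. Also $\sum_{r\in A} m(r)=3|A|+2p(A)$. Summing \eqref{h}, we obtain
\[
\sum_{r\in A}h(r)\ge5p(B)-|A|-2p(A)-b=3p(A)+14k-\frac n2-b .
\]
As $n/2\le13-3b$, Fact B follows.

\medskip
In a maximum cut, every vertex has more neighbors on the other side than on its own. So the pieces are paths and cycles, and a $3$-vertex can only be an end of a path. Call a vertex \emph{tight} if the two numbers of neighbors differ by exactly one. All vertices of cycles and all inner vertices of paths are tight.

\step{Fact C.} \emph{In a maximum cut, a tight vertex has at most one tight neighbor on the other side.}

\smallskip
Two such neighbors would be nonadjacent. Changing the sides of all three vertices would then increase the cut by $4-3=1$.

\step{Case 1:} $b\le1$.

Take a maximum cut $(A,B)$ with $|A|\ge|B|$. It is good.

Suppose first that $|A|=|B|$. By Fact A, we may assume that the bisection is exceptional, and by symmetry that $B$ contains no $3$-vertex. Then $B$ consists of its free piece $K$ and cycles. A vertex of $K$ has at least four neighbors in the non-free pieces of $A$. All but at most two vertices of those pieces are tight $5$-vertices, so $A$ contains a tight $5$-vertex. At most one of its three neighbors in $B$ lies in the clique $K$. The other two are tight, contrary to Fact C.

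Now suppose that $|A|>|B|$. Using Fact B, move vertices from $A$ to $B$ until $|A|=|B|+2$. The partition is still good. The pieces of $A$ are still paths and cycles, with a $3$-vertex only as an end of a path. By Fact A, we may assume that every movable vertex $r$ leads to an exceptional bisection.

If $h(r)=2$, then $K_r$ is free, so $r$ is a $5$-vertex with at least three neighbors in $K_r$. This is impossible in an exceptional bisection. Thus $h(r)=1$ for all movable $r$, and by Fact B there are at least $3p(A)+2b+1$ of them. For each one, $A-r$ has exactly one free piece, and that piece has at most two vertices. We count the vertices $r$ with this property.
\begin{itemize}
\item If $p(A)=0$, then $r$ is not on a cycle, since cycles have length at least $4$. So $r$ lies on the path that ends in the $3$-vertex, at distance $1$ or $2$ from its other end. There are at most $2b$ choices.
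\item If $p(A)=1$, then $r$ is an end of the free path, or the last vertex of a path that starts at the $3$-vertex. There are at most $3$ choices.
\item If $p(A)\ge2$, then $r$ is itself a free piece. There are at most $p(A)$ choices.
\end{itemize}
Each count is smaller than $3p(A)+2b+1$, a contradiction.

\step{Case 2:} $b=2$, so $n\le14$.

A free piece $K_2$ has eight distinct neighbors, so it cannot occur in a bisection. We claim that no good bisection is exceptional. Otherwise its free pieces are nonadjacent vertices $x\in B$ and $y\in A$. The set $A-y$ has at most six vertices, contains the five independent neighbors of $x$, and satisfies
\[
|E(G[A-y])|+b(A-y)=|A-y|.
\]
Hence it has six vertices and contains a $3$-vertex. The same holds for $B-x$. So each of these sets contains exactly one $3$-vertex and spans five edges. The sixth vertex $y'$ of $B-x$ therefore has the same neighborhood as $y$. Now $N_G(x)\cup\{y,y'\}$ is an independent set of size $7$, a contradiction.

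By Facts A and B, it remains to find one good partition. Suppose there is none, and take a maximum cut $(A,B)$. Its only heavy piece is a path $Q$ joining the two $3$-vertices, say in $A$. All vertices of $Q$ are tight. Moving any $r\in V(Q)$ to $B$ leaves no heavy piece in $A$, so $h(r)\le0$. By \eqref{h}, $r$ is adjacent to at most one free piece of $B$.

Each $r\in V(Q)$ has two neighbors in $B$ that are not tight. For a $5$-vertex this is Fact C. If a $3$-vertex had a tight neighbor in $B$, exchanging the two would give a maximum cut separating the $3$-vertices, and that cut would be good. Consequently, each vertex of $Q$ is adjacent to both ends of a free path of $B$ with at least three vertices. Two adjacent vertices of $Q$ give two different such paths $F,F'$. Thus $|B|\ge6$ and $p(B)\ge2$. Fact C, applied to an inner vertex of $F$, shows that $p(A)\ge1$. Since $\varepsilon(Q)=-1$,
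\[
3|A|+2p(A)-2=3|B|+2p(B).
\]
If $|A|>|B|$, then $|A|=8$, $|B|=6$ and $p(B)=2$, so $p(A)=0$. If $|A|<|B|$, then $p(A)\ge6>|A|-2$. Both are impossible.

Hence $|A|=|B|\le7$, and $A$ has $p(B)+1\ge3$ free pieces on at most five vertices. One of them is a single vertex, so $B$ contains five independent vertices. This forces $B$ to consist of $F$ and $F'$, each of order $3$, and one isolated vertex. Then $p(A)=4$, and all four free pieces of $A$ are single vertices, each adjacent to both ends of $F$. An end of $F$ also has a neighbor in $F$ and one in $Q$. Its degree is at least $6$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}
Call a graph $G$ \emph{admissible} if $\ao(G)\le6$ and $G$ is odd-$5$-edge-connected or light. If $G$ is admissible, then so is every $G/X$. The following statement contains Theorem~\ref{main}.

\begin{theorem}\label{tech}
Every admissible graph has a mod $3$-orientation.
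\end{theorem}

\begin{proof}
Let $G$ be a counterexample with $|V(G)|+|E(G)|$ minimum; the word \emph{smaller} refers to this sum. Let $b$ be the number of $3$-vertices of $G$. If $b\ge1$, then $G$ is light, so $w(G)\le26$ and $b\le3$. Lemma~\ref{light} and minimality give the following.

\step{($*$)} \emph{Let $H$ be a smaller bridgeless graph with $\ao(H)\le6$ and only trivial $3$-cuts. If $H$ has no more odd vertices and no more $3$-vertices than $G$, then $H$ has a mod $3$-orientation.}

\medskip
We will show that $G$ satisfies the hypotheses of Lemma~\ref{tf}.

\step{(I)} \emph{$G$ is reduced and $3$-edge-connected, and all its $3$-cuts are trivial.}

\smallskip
By Lemma~\ref{basic}(ii) and (iii), $G$ is reduced and has no nontrivial cut of size at most $3$. It has no bridge. An isolated vertex could be deleted, and an edge at a $2$-vertex could be contracted, giving a smaller counterexample.

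\step{(II)} \emph{Every vertex of $G$ is odd. In particular, $\alpha(G)\le6$.}

\smallskip
Let $z$ be even. Lifting all edges at $z$ in pairs and deleting $z$ gives a smaller graph $H$ without a mod $3$-orientation and with $\ao(H)\le6$. As $G$ is simple, the other degrees do not change.

If $b\le2$, choose the pairs by Theorem~\ref{mader}. By (I), $H$ is $3$-edge-connected and no $3$-cut of $H$ separates two vertices of degree at least $4$. So one side of each $3$-cut consists of $3$-vertices. Being odd, that side is a single vertex. This contradicts ($*$).

If $b=3$, add a triangle on the $3$-vertices. The new graph is $4$-edge-connected. Apply Theorem~\ref{mader} to it and then delete the added triangle to obtain $H$. This deletion takes $0$ or $2$ edges from each cut. Hence $H$ is bridgeless and each of its $3$-sets contains a $3$-vertex. By Lemma~\ref{light} with $q=w_H$, the graph $H$ is light, a contradiction. This proves (II).

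\medskip
We record a consequence:
\begin{equation}\label{nine}
\text{if $|X|\ge2$ and $d_G(X)\in\{5,7\}$, then $w_G(X)\ge9$.}
\end{equation}
Indeed, $|X|$ is odd, so this is clear if $X$ contains a $3$-vertex. Otherwise $|X|\ge9$ by Lemma~\ref{dense}.

\step{(III)} \emph{All $5$-cuts of $G$ are trivial.}

\smallskip
Let $X,Y$ be the sides of a nontrivial $5$-cut, with $w_G(X)\le w_G(Y)$. We first show that
\begin{equation}\label{sides}
w_G(X)\le13\quad\text{and}\quad w_G(Y)\le19 .
\end{equation}
If $b\ge1$, this follows from $w(G)\le26$ and \eqref{nine}. If $b=0$, weights are cardinalities. Let $Y_0$ be the set of vertices of $Y$ with no neighbor in $X$. Then $|Y_0|\ge|Y|-5$ and $\alpha(G[X])+\alpha(G[Y_0])\le6$. We apply Lemma~\ref{small}(ii). As $|X|\ge9$, we have $\alpha(G[X])\ge3$, so $|Y_0|\le14$ and $|Y|\le19$. If $|X|\ge15$, then $|Y_0|\ge10$, and the two independence numbers sum to at least $4+3$. This proves \eqref{sides}.

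The set $X$ contains no $3$-vertex. Otherwise it contains exactly one and $|X|\le7$, so Lemma~\ref{dense} gives $d_G(X)\ge6$.

In a mod $3$-orientation of $G/Y$ or $G/X$, one edge of the cut is directed against the other four. Call it the \emph{minority edge}. Let $M_X$ be the set of edges that are the minority edge in some mod $3$-orientation of $G/Y$, and define $M_Y$ likewise for $G/X$. Two orientations with the same minority edge combine to a mod $3$-orientation of $G$, after reversing one if necessary. So $M_X\cap M_Y=\emptyset$.

Let $H$ arise from $G/Y$ by lifting two cut edges $e,f$ at the contracted vertex $y$. If an independent set $I$ of $H$ contains $y$, then only $e$ and $f$ can join $I-y$ to $Y$ in $G$. Since $|Y|\ge3$, we can replace $y$ by a vertex of $Y$. Thus $\ao(H)\le6$. As $G/Y$ is odd-$5$-edge-connected, $H$ is bridgeless and each of its $3$-sets contains an end of $e$. Put $q=7$ on the two ends of $e$ and $q=1$ elsewhere. The sum is $|X|+13\le26$, so $H$ is light by Lemma~\ref{light}. By minimality and Lemma~\ref{basic}(iv), $M_X$ contains $e$ or $f$. Since $e,f$ were arbitrary, $|M_X|\ge4$.

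Now let $H$ arise from $G/X$ by lifting two cut edges $e,f$ that do not share an end of degree at most $5$ in $Y$. As before, $\ao(H)\le6$. The cut of an odd set $Y'\subseteq Y$ loses two edges only if $Y'$ contains the ends of both $e$ and $f$. In that case $d_G(Y')\ge5$ by (I), and equality implies $|Y'|\ge2$ and hence $w_G(Y')\ge9$. Put $q=w_G$ on $Y$ and $q=7$ on the contracted vertex. By \eqref{sides} and Lemma~\ref{light}, $H$ is light. So $M_Y$ contains $e$ or $f$.

It follows that all edges of $M_X$ share an end $v\in Y$ of degree at most $5$. But then $d_G(Y-v)\le2$, contrary to (I). This proves (III).

\medskip
By (I), (III) and Lemma~\ref{fold}(ii),
\begin{equation}\label{safe}
\begin{gathered}
\text{a fold in $G$ at a vertex of degree at least $5$ gives}\\
\text{a bridgeless graph with only trivial $3$-cuts.}
\end{gathered}
\end{equation}

\step{(IV)} \emph{All degrees in $G$ are $3$ or $5$, no $3$-vertex lies in a triangle, and $G$ contains no $K_4$. Moreover, $w(G)\le26$ and $b\le2$.}

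\smallskip
A vertex of degree at least $7$ has two adjacent neighbors. Folding at that vertex contradicts ($*$). Three $3$-vertices cannot form a triangle, since by (I) we would have $G=K_4$ and $b=4$. If a triangle contains a $3$-vertex and a $5$-vertex, fold at the $5$-vertex. One $3$-vertex appears and at least one disappears, again contrary to ($*$).

Suppose that $a_1,a_2,a_3,a_4$ span a $K_4$, and let $F$ be $G$ without its six edges. Then $d_F(a_i)=2$. Let $C$ be a set with $|C|\ge2$ that contains exactly one $a_i$. As $d_G(C)=d_F(C)+3$, we have $d_F(C)\notin\{0,2\}$ by (I) and (III). If $d_F(C)=1$, then $d_G(C-a_i)\le3$. By (I), $C-a_i$ is then a single vertex joined twice to $a_i$, which is impossible. Thus $d_F(C)\ge3$.

Let $X_1$ separate $\{a_1,a_2\}$ from $\{a_3,a_4\}$, and let $X_2$ separate $\{a_1,a_3\}$ from $\{a_2,a_4\}$, each with $d_F$ minimum. They divide $V(G)$ into four parts. Each part contains one $a_i$, and some part has at least two vertices. Summing $d_F$ over the parts gives $2d_F(X_1)+2d_F(X_2)\ge9$. We may therefore assume that $d_F(X_1)\ge3$. Apply Lemma~\ref{K4} to the pairs $\{a_1,a_2\}$ and $\{a_3,a_4\}$. The two new vertices are adjacent $5$-vertices, and every cut separating them has at least four edges. All other cuts are cuts of $G$, and the independence number has not increased. This contradicts ($*$).

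If $b=0$, Theorem~\ref{faj} now gives $|V(G)|\le27$, so $|V(G)|\le26$ by parity. Hence $w(G)\le26$ in all cases. If $b=3$, then $|V(G)|\le8$, and Lemma~\ref{dense} with $X=V(G)$ gives $0\ge2$. This proves (IV).

\medskip
It remains to exclude triangles. One fold may raise the weight to $30$, and we aim to return to $26$ by two more folds. We analyze the last of the three folds first.

\step{(V)} \emph{Let $H$ be a smaller reduced bridgeless graph with no mod $3$-orientation, with $\ao(H)\le6$ and $w(H)\le28$. Suppose that all degrees in $H$ are $3$ or $5$, except for at most one $4$-vertex and at most one vertex of degree at least $6$. If $d_H(x)\notin\{3,5\}$, then the odd neighbors of $x$ are independent.}

\smallskip
Every $3$-set $X$ of $H$ with $|X|\ge2$ has $w_H(X)\ge9$. To see this, suppose that $w_H(X)\le7$. If $X$ contains a $3$-vertex, it contains no other odd vertex, and Lemma~\ref{dense} gives $d_H(X)\ge8-2-1$. Otherwise $|X|\le9$, and the lemma gives $d_H(X)\ge5-1$. Both are impossible.

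Consequently, contracting either side of a nontrivial $3$-cut gives a graph of weight at most $28-9+7$ in which every $3$-set has weight at least $7$. Both contractions would be light, contrary to minimality and Lemma~\ref{basic}(iii). So all $3$-cuts of $H$ are trivial.

Suppose that $x$ has adjacent odd neighbors $u,v$, and fold $uv$ at $x$ to obtain $H'$. Then $H'$ is bridgeless. Give the new vertex the value $q=w_H(\{u,v\})-2$, and put $q=w_H$ elsewhere. Let $X$ be a $3$-set of $H'$ with $|\bar X|\ge2$. We check that $q(X)\ge7$. If $d_H(X)=3$, then $X$ is a single $3$-vertex. Otherwise $d_H(X)=5$, and $X$ separates $x$ from $u,v$. Assume that $q(X)<7$.
\begin{itemize}
\item If $x\in X$, then $w_H(X)\le5$. So $X$ contains no $3$-vertex and $2\le|X|\le7$.
\item If $u,v\in X$, then $w_H(X)\le7$. So $X$ contains no $3$-vertex. It has at most one even vertex because $x\notin X$, and hence $|X|\le8$.
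\end{itemize}
In both cases Lemma~\ref{dense} gives $d_H(X)\ge7$, a contradiction. Thus $H'$ is light by Lemma~\ref{light}. Minimality and Lemma~\ref{fold}(i) give a mod $3$-orientation of $H$. This contradiction proves (V).

\step{(VI)} \emph{Let $xuv$ be a triangle of $G$, and let $H_1=G\langle x;uv\rangle$ have cluster $Z$ and contracted vertex $z$. Then $Z$ is $\{u,v\}$ or a triangle avoiding $x$, and $d_{H_1}(z)=|Z|+4$. The graph $H_1$ is bridgeless, its $3$-cuts are trivial, and $w(H_1)\le30$.}

\smallskip
The assertions on cuts follow from \eqref{safe}. If $z$ had degree $3$, then \eqref{safe} would force $H_1$ to be a triple edge, which is not reduced. So $w_{H_1}(z)\le1$. The graph $H_1$ has no mod $3$-orientation, so it is not light. Lemma~\ref{light} gives
\[
28\le w(H_1)\le w(G)-w_G(Z)+1+6 ,
\]
where the last term is needed only if $x\notin Z$. Hence $x\notin Z$, and $Z$ consists of at most five $5$-vertices. Also $d_{H_1}(z)=d_G(Z)-2$, and $w(H_1)\le30$ by parity.

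Suppose that $|Z|\in\{4,5\}$. Then $w(H_1)\le28$. We have $d_G(Z)\ge9$, by the absence of a $K_4$ if $|Z|=4$, and by Lemma~\ref{dense} and parity if $|Z|=5$. So $z$ has at least seven neighbors, all odd. Two of them are adjacent, contrary to (V). Thus $|Z|\le3$, and (VI) follows from Lemma~\ref{fold}(iii).

\medskip
If an edge $uv$ lies in two triangles $uvt$ and $uvt'$, then the cluster of $G\langle t';uv\rangle$ contains $t$ and hence equals $\{u,v,t\}$. With (IV) and Lemma~\ref{fold}(iii), this shows that
\begin{equation}\label{diamond}
\begin{gathered}
\text{$t$ and $t'$ are nonadjacent, and $t'$ is the only vertex}\\
\text{outside $\{u,v,t\}$ with two neighbors in $\{u,v,t\}$.}
\end{gathered}
\end{equation}

\step{(VII)} \emph{In the setting of (VI), let $N$ be the neighborhood of $z$ in $H_1$, and let $t_1t_2$ be an edge of $G[N]$. Let $Z'$ be the cluster of $H_2=H_1\langle z;t_1t_2\rangle$. Then $Z'$ consists of $5$-vertices of $H_1$. Let $S$ be the set of vertices of $G$ outside $Z\cup Z'$ that have a neighbor in $Z'$. Then every vertex of $Z$ has a neighbor in $S$, and one of the following holds.}
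\begin{itemize}
\item[(a)] \emph{$Z'=\{t_1,t_2\}$, and if $|Z|=2$, then $N-Z'$ is independent.}
\item[(b)] \emph{$|Z|=2$, $Z'$ is a triangle of $G[N]$, and $x\in S$.}
\end{itemize}

Let $z'$ be the contracted vertex of $H_2$. By (VI) and Lemma~\ref{fold}, $H_2$ is reduced and bridgeless, has no mod $3$-orientation, and has $\ao(H_2)\le6$.

Suppose that $w_{H_1}(Z')\ge4$. Put $q(z')=w_{H_1}(Z')-4$ and $q=w_{H_1}$ elsewhere. The sum is at most $26$, and $q(z')\ge1$ if $z'$ is odd. Let $X$ be a $3$-set of $H_2$ with $|\bar X|\ge2$. If $d_{H_1}(X)=3$, then $X$ is a single $3$-vertex and $q(X)=7$. Otherwise $d_{H_1}(X)=5$, and $X$ separates $z$ from $t_1,t_2$.
\begin{itemize}
\item If $z\in X$ and $q(X)<7$, then $2\le|X|\le6$ and all degrees in $X$ are at least $5$ in $H_1$. This contradicts Lemma~\ref{dense}.
\item If $z\notin X$, then $\partial_G(X)$ is a nontrivial cut of $G$. Its size is $7$ if $x\in X$ and $5$ otherwise. By (III), $x\in X$. By \eqref{nine}, $w_{H_1}(X)=w_G(X)+6\ge15$, so $q(X)\ge11$.
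\end{itemize}
Thus $H_2$ is light, a contradiction.

Hence $w_{H_1}(Z')\le3$. All neighbors of $z$ are odd, so Lemma~\ref{fold}(iii) shows that $z\notin Z'$ and that $Z'$ is an edge or a triangle of $5$-vertices. In $H_2$, the vertex $z$ has degree $|Z|+2$ and $z'$ has degree $|Z'|+4$. Also $w(H_2)\le28$. So (V) applies to $H_2$. The odd neighbors of $z'$ are therefore independent, and there are at most six of them. If $|Z'|=3$, this forces $z$ to be an even neighbor of $z'$, so $|Z|=2$ and $Z'\subseteq N$.

In either case the odd neighbors of $z'$ form the set $S$, and $|S|=6$. The graphs $G$ and $H_2$ agree on $S$. Thus $S$ is a maximum independent set of $G$, and every vertex of $Z$ has a neighbor in it.

Finally, let $|Z|=2$ and apply (V) to the $4$-vertex $z$ of $H_2$. If $|Z'|=2$, we find that $N-Z'$ is independent. If $|Z'|=3$, then $z'$ is an odd neighbor of $z$, so $S\cap N=\emptyset$. The neighbor of $u$ in $S$ must then be $x$. This proves (VII).

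\step{(VIII)} \emph{Suppose that $uv$ lies in exactly one triangle $xuv$, and let $N=(N_G(u)\cup N_G(v))-\{u,v,x\}$. For every edge $t_1t_2$ of $G[N]$, the vertex $x$ is adjacent to $t_1$, to $t_2$, or to a common neighbor of $t_1$ and $t_2$ in $N$.}

\smallskip
Here the cluster of $G\langle x;uv\rangle$ is $\{u,v\}$, and $N$ consists of three neighbors of $u$ and three neighbors of $v$. We first show that any counterexample to (VIII) has the following property:
\begin{equation}\label{path}
\begin{gathered}
\text{the three neighbors in $N$ of one of $u,v$ induce a path}\\
\text{whose middle vertex is $t_1$ or $t_2$.}
\end{gathered}
\end{equation}
For the edge $t_1t_2$, alternative (b) of (VII) is excluded, so (a) holds and $x\notin S$. Thus $t_1,t_2$ have no common neighbor in $N$, and every edge of $G[N]$ meets $\{t_1,t_2\}$. It follows that $G[N]$ is triangle-free. Hence (a) holds for every edge of $G[N]$, so no two edges of $G[N]$ are disjoint. These edges therefore form a star. We may assume that $t_1$ is its center and that $t_1$ is adjacent to $u$.

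By (VII), $u$ has a neighbor $s\in S$. Since $s\ne x$, we have $s\in N$, so $s$ is adjacent to $t_1$. If $s$ were adjacent to $x$, then $ux$ would lie in the triangles $uxs$ and $uxv$, and $t_1$ would violate \eqref{diamond}. So $x$ is adjacent to neither $t_1$ nor $s$. Applying (VII) to the edge $t_1s$, we obtain a third neighbor $s'$ of $u$ in $N$, again adjacent to $t_1$. This proves \eqref{path}.

The edge $ut_1$ now lies in the triangles $ut_1s$ and $ut_1s'$. By \eqref{diamond}, neither $v$ nor $x$ is adjacent to any of $t_1,s,s'$, and $us$ lies only in the triangle $t_1us$. Let $N'$ be the set defined for $us$ as $N$ was for $uv$. It contains the edge $vx$, and by \eqref{diamond} the only neighbor of $t_1$ in $N'$ is $s'$. So the triangle $t_1us$ and the edge $vx$ form another counterexample to (VIII). This one violates \eqref{path}: the vertex $s$ is adjacent to neither $v$ nor $x$, and the neighbors $v,x,s'$ of $u$ in $N'$ do not induce a path. This proves (VIII).

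\step{The final step:} \emph{$G$ is triangle-free.}

\smallskip
Suppose first that an edge $uv$ lies in two triangles $uvt$ and $uvt'$. Let $T_u,T_v,T_t$ be the sets of neighbors of $u,v,t$ outside $\{u,v,t,t'\}$. By \eqref{diamond}, they are disjoint and have sizes $2,2,3$. Their union is the neighborhood of the contracted vertex in $H_1=G\langle t';uv\rangle$, whose cluster is $\{u,v,t\}$.

The edge $ut$ lies only in the triangle $vut$. The corresponding set in (VIII) is $T_u\cup T_t\cup\{t'\}$, and the only neighbor of $v$ in this set is $t'$. So both ends of any edge inside $T_u\cup T_t$ are adjacent to $t'$. If we apply (VII) to $H_1$ and such an edge, then the cluster $Z'$ contains $t'$ by Lemma~\ref{fold}(iii). This is impossible, as $t'$ is a $3$-vertex of $H_1$. Hence $T_u\cup T_t$ is independent, and by symmetry so is $T_v\cup T_t$.

The seven vertices of $T_u\cup T_v\cup T_t$ span an edge, which must join $T_u$ to $T_v$. Apply (VII) to $H_1$ and this edge. Alternative (a) holds, and $t$ has a neighbor in $S$. So some vertex of $T_t$ is adjacent to a vertex of $T_u\cup T_v$, a contradiction.

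Thus every edge lies in at most one triangle. Suppose that $xuv$ is a triangle. Then $x$ has no neighbor in the set $N$ of (VIII), so $N$ is independent by (VIII). Now $N\cup\{x\}$ is an independent set of size $7$, a contradiction.

Therefore $G$ is triangle-free. By (I), (II) and (IV), Lemma~\ref{tf} applies and gives a mod $3$-orientation of $G$. This contradiction proves Theorem~\ref{tech}, and with it Theorems~\ref{main} and~\ref{main4}.
\end{proof}

\end{document}
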